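\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\title{The Exact Normalized Spectral-Gap Constant of Sliding-Window
Occupation Count Kernels on Large State Spaces}
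\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an irreducible reversible Markov kernel on $m$ states, and let
$\widetilde P_n$ be the kernel that a one-step shift induces on the occupation
counts of a stationary window of length $n$. Xiang and Zhang showed that the
infimum $c_m^\star$ of $n\Gap(\widetilde P_n)/\Gap(P)$ lies between
$1/(1080m)$ and $q_{m-2}$, where $q_0=1/4$ and $q_{r+1}=q_r(1-q_r)$. They left
open its value for $m\ge3$ and its leading asymptotics. We prove that
\[
 c_m^\star=q_{m-2}\qquad\text{for all sufficiently large }m.
\]
In particular, the optimal Poincar\'e constant is $m+\log m+O(1)$. No
restriction is placed on the window length, the stationary law or the negative
spectrum. For every $m\ge2$ we also prove $c_m^\star\ge1/(19m)$. The proof grows
a word at both ends, which turns the problem into a Carleson inequality for the
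meeting time of two copies of the chain.
\end{abstract}

\tableofcontents

\section{Introduction}

A Poincar\'e inequality controls the variance of a function by its Dirichlet
energy, and its best constant is the reciprocal of a spectral gap
\cite{BGL,AF}. When one Markov kernel is built from another, one would like to
know the best comparison between the two gaps and the kernels that make it
tight. We study this question for occupation counts in a sliding window.

Let $P$ be an irreducible reversible kernel on a set $\Om$ of $m\ge2$ states,
with stationary law $\pi$ and right spectral gap
$\gamma=\Gap(P)=1-\lambda_2(P)$. For a stationary trajectory
$(X_t)_{t\in\mathbb Z}$ put
\[
 K_t=\sum_{j=0}^{n-1}e_{X_{t+j}},\qquad
 \widetilde P_n(k,k')=\Pp(K_1=k'\mid K_0=k).
\]
The kernel $\widetilde P_n$ is reversible on the support of $K_0$; a one-point
kernel is assigned gap $1$. Xiang and Zhang \cite{XZ} introduced the constant
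\[
 c_m^\star=\inf_{|\Om|=m,\ P,\ n\ge2}\frac{n\Gap(\widetilde P_n)}{\Gap(P)}
\]
and proved \cite[Theorems 1.2 and 1.4]{XZ} that, for every $m\ge2$,
\begin{equation}\label{eq:XZ}
 \frac1{1080m}\le c_m^\star\le q_{m-2},\qquad
 q_0=\frac14,\quad q_{r+1}=q_r(1-q_r).
\end{equation}
They also showed that $C_m:=1/q_{m-2}$ satisfies $C_m\ge m+2$ and
$C_m=m+\log m+O(1)$, and that $c_2^\star=1/4$. Their upper bound comes from a
chain of nested rare states. We show that this example is extremal once $m$ is
large.

\subsection{Notation and conventions}

For a real function $F$ of the counts, normalized by $\E F(K_0)=0$, write
\[
 H_t=F(K_t),\qquad T=n\gamma,\qquad \eps=\frac\gamma2,\qquad
 \cE=\frac{\E(H_1-H_0)^2}{2\gamma^2},\qquad Q=\frac{P-\mathrm{Id}}\gamma .
\]
Thus $Q$ has spectral gap $1$, and $\gamma\le m/(m-1)\le2$. The inequality
$c_m^\star\ge1/C$, for $C\ge2$, means that $\Var F\le C\,T\cE$ for all $P,n,F$.

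Norms $\|\cdot\|$ are $L^2$ norms. Conditional expectations given
$(X_i)_{a\le i\le b}$, $(X_i)_{i\le b}$ and $(X_i)_{i\ge a}$ are denoted by
$\E_{a,b}$, $\E_{\le b}$ and $\E_{\ge a}$. For $a\le b$ the Markov property
gives $\E_{a,b}=\E_{\le b}\E_{\ge a}=\E_{\ge a}\E_{\le b}$. We write $T_x$ for
the entrance time of $x$, $\pi_*(A)=\min_{x\in A}\pi_x$, and $\Delta$ for the
diagonal of $\Om^2$. Constants in $O(\cdot)$ are absolute, and $o(1)$ refers to
$m\to\infty$, uniformly in $P,n,F$. The notation $x\lesssim y$ means that
$x\le(\log m)^{O(1)}y$ for large $m$.

\subsection{Main results}

\begin{theorem}[Exact constant]\label{thm:main}
There is an absolute constant $m_0$ such that
\[
 c_m^\star=q_{m-2}\qquad\text{for every }m\ge m_0.
\]
That is, for $m\ge m_0$, every irreducible reversible kernel on $m$ states and
every $n\ge2$ satisfy $\Gap(\widetilde P_n)\ge q_{m-2}\Gap(P)/n$, and the
coefficient cannot be increased. In particular, $1/c_m^\star=m+\log m+O(1)$.
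\end{theorem}

The first steps of the proof also give an explicit bound with no condition on
$m$.

\begin{theorem}[All state spaces]\label{thm:all}
For every $m\ge2$, we have $c_m^\star\ge1/(19m)$.
\end{theorem}

\begin{remark}
We have not computed $m_0$, and the value that the proof would give is very
large. We do not prove $c_m^\star=q_{m-2}$ for $3\le m<m_0$.
\end{remark}

\subsection{Proof sketch of Theorem~\ref{thm:main}}

A word can be completed to a window by extending it to the right or to the
left. Let $\psi$ be the difference between the two resulting conditional means
of $F$. It vanishes whenever the first and last letters of the word agree. If
the word is grown at both ends, these two letters move as two copies of the
chain. Up to lower-order terms, the martingale part of $\psi$ carries the
variance of $F$, and the drift of $\psi$ has energy at most $T\cE$. Comparing
the two is a Carleson inequality for the meeting time of the two ends.

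To find its constant we use a Lyapunov function of the form
$\varphi(v)+\varphi(y)$. Off the diagonal its values occupy at most $m-1$
scales, and each scale costs one step of the map $q\mapsto q(1-q)$. This gives
$C_m$ when the stationary law is concentrated at one state.

Two losses must then be recovered. The first occurs when several states have
appreciable mass. We show that $\psi$ can then be discarded, at small cost,
whenever both ends are at such states, and this saves at least one step of the
recursion. The second loss is that $T$ appears as $T+10$. We show that a
counterexample would waste so much energy in the last steps of the growth that
$T+10$ can be replaced by $T+10-m^{0.9}/50$.

\subsection{Related work and explanation}

The closest work is \cite{XZ}, whose lower bound rests on excursions from an
anchor state and the Efron--Stein inequality. From that paper we use the upper
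bound in \eqref{eq:XZ}, the growth of $C_m$, and the short-window estimate
\eqref{eq:shortXZ} below. The idea of using a stopped Carleson--Hardy inequality
for this problem is also theirs \cite[Lemma 6.1]{XZ}. Our
Lemma~\ref{lem:carleson} is a state-dependent version, proved by the Bellman
function method \cite{NTV}.

Reversing an initial loop of a word, as in Lemma~\ref{lem:vanish}, is the
analogue for walks of P\'osa's rotation \cite{Posa}. The count of one unit of
time per state in Section~\ref{sec:lyapunov} parallels the comparison of
absorption times with sums of exponential variables \cite{Miclo}. Meeting times
were bounded in terms of average hitting times by Aldous \cite{Aldous}; for
Theorem~\ref{thm:all} we need an explicit constant and include a short proof.

\subsection{Proof roadmap and paper structure}

Section~\ref{sec:growth} sets up the growth process. Section~\ref{sec:resets}
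gives the Carleson inequality and proves Theorem~\ref{thm:all}.
Section~\ref{sec:lyapunov} derives the recursion. Section~\ref{sec:heavy}
divides the possible counterexamples into three regimes and excludes the first.
Sections~\ref{sec:deep} and~\ref{sec:terminal} contain the estimates for the
other two, and Section~\ref{sec:proof} completes the proof.

\section{Two-sided growth of a window}\label{sec:growth}

\subsection{The difference of the two completions}

To accommodate eigenvalues near $-1$, we average two consecutive windows. Put
\[
 G_t=\tfrac12(H_t+H_{t+1}),\qquad D_t=(G_{t+1}-G_t)/\gamma .
\]
Then $G_t$ is a function of $X_t,\dots,X_{t+n}$, and
$\|G_0\|^2=\Var F-\gamma^2\cE/2\ge\Var F-2\cE$, while $\|D_0\|^2\le2\cE$. For
$a\le b$ define
\begin{equation}\label{eq:psi}
 \psi_{a,b}=\E_{a,b}(G_a-G_{b-n})=\E_{\le b}G_a-\E_{\ge a}G_{b-n},\qquad
 g_{a,b}=\E_{a,b}(D_{b-n}+D_{a-1}).
\end{equation}
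The reflection $i\mapsto a+b-i$ preserves the law of the trajectory. It
exchanges $G_a$ with $G_{b-n}$, and $D_{b-n}$ with $-D_{a-1}$. Hence it changes
the signs of $\psi_{a,b}$ and $g_{a,b}$.

\begin{lemma}[Vanishing on loops]\label{lem:vanish}
We have $\psi_{a,a+n}=0$. If $b-a\le n$, then $\psi_{a,b}=0$ on $\{X_a=X_b\}$.
\end{lemma}

\begin{proof}
The first claim is immediate. Write $\E_{a,b}G_a=u(X_a,\dots,X_b)$. By
reflection, $\E_{a,b}G_{b-n}=u(X_b,\dots,X_a)$. Now $G_a$ depends only on the
first letter, the last letter and the counts of $X_a,\dots,X_{a+n}$. If
$X_a=X_b$, reversing $X_a,\dots,X_b$ changes none of these, nor the law of the
continuation.
\end{proof}

Start from $(a_0,b_0)=(0,0)$. At each step toss an independent fair coin, and
either decrease $a$ or increase $b$ by one. Write $\psi_t=\psi_{a_t,b_t}$,
$g_t=g_{a_t,b_t}$ and $Z_t=(X_{a_t},X_{b_t})$. Let $\cG_t$ be generated by the
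first $t$ coins and $X_{a_t},\dots,X_{b_t}$. The process $Z$ is a Markov chain
with kernel $\mathrm{Id}+\eps L$, where
$L=Q\otimes\mathrm{Id}+\mathrm{Id}\otimes Q$. By the tower property,
$\E[\psi_{t+1}\mid\cG_t]=\psi_t-\eps g_t$. Therefore
\[
 M_t=\psi_t+\eps\sum_{s<t}g_s
\]
is a martingale with $M_0=0$. We abbreviate $\|M\|=\|M_n\|$. For a process
$\chi$ put
\[
 \tn\chi^2=\eps\sum_{t=0}^{n-1}\E\chi_t^2 ,
\]
and for $\mathcal S\subseteq\Om^2$ let $\chi\one_{\mathcal S}$ denote the
process $\chi_t\one\{Z_t\in\mathcal S\}$. By stationarity we may compute with
the interval $[0,t]$ in place of $[a_t,b_t]$.

\subsection{Variance and energy}

Let $\eta_t=D_t-\E_{\le t+n}D_t$ and $\iota=\|\eta_0\|\le\sqrt{2\cE}$. The
variables $\eta_t$ are orthogonal martingale differences.

\begin{lemma}\label{lem:budget}
One has
\begin{align}
 \sqrt{(\Var F-4\cE)_+}&\le\|M\|+\sqrt{\gamma T}\,\iota,\label{eq:var}\\
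 \tn g^2+T\iota^2/4&\le(T+10)\cE.\label{eq:budget}
\end{align}
Consequently, if $\cE>0$ and
$\|M\|\le\sqrt{C(\tn g^2-\Gamma\cE)}+R\sqrt{T\cE}$, then
\begin{equation}\label{eq:reduce}
 \frac{\Var F}{T\cE}\le\frac4T+
 \left(\sqrt{(C+4\gamma)\Bigl(1+\frac{10-\Gamma}T\Bigr)}+R\right)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(x)=\E[G_0\mid X_0=x]$. Since $\E[D_0\mid X_0]=Qh(X_0)$ and $\pi(h)=0$, we
have $\|h\|^2\le\|Qh\|^2\le2\cE$. Conditioning on the next coin and using
reflection,
\[
 \|M_{t+1}-M_t\|\ge\|\psi_{0,t+1}-\E_{0,t}\psi_{0,t+1}\|
 =\|(\E_{\le t+1}-\E_{\le t})G_0-\gamma\E_{\ge0}\eta_{t-n}\|.
\]
The squared norms of $(\E_{\le t+1}-\E_{\le t})G_0$, $0\le t<n$, sum to
$\|G_0\|^2-\|h\|^2$. Minkowski's inequality gives \eqref{eq:var}.

For \eqref{eq:budget}, expand $\sum_{k<n}\|g_{0,k}\|^2$. The projections
$\E_{1,j}$ and $\E_{j,n}$ commute and have product $\E_{j,j}$. So the square
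terms contribute
\[
 \sum_{j=1}^n\bigl(\|\E_{j,n}D_0\|^2+\|\E_{1,j}D_0\|^2\bigr)
 \le n\|\E_{1,n}D_0\|^2+\sum_{j=1}^n\|\E_{j,j}D_0\|^2,
\]
and $\|\E_{1,n}D_0\|^2\le2\cE-\iota^2$. Write $\E_{j,j}D_0=f_j(X_j)$ and
$V_t=\sum_jf_j(X_{j+t})$. Then
\[
 \sum_j\|f_j\|^2=\ip{D_0}{V_0}
 =\Bigl\langle\frac{H_1-H_0}\gamma,\frac{V_0+V_{-1}}2\Bigr\rangle .
\]
For a normalized eigenfunction $\phi$ of $P$ with eigenvalue $\lambda<1$, the
sequence $\frac12(\phi(X_j)+\phi(X_{j-1}))$ has spectral density
\[
 \frac{(1-\lambda^2)\cos^2(\theta/2)}
 {(1-\lambda)^2\cos^2(\theta/2)+(1+\lambda)^2\sin^2(\theta/2)}
 \le\frac{1+\lambda}{1-\lambda}\le\frac2\gamma ;
\]
for $\lambda=-1$ the sequence vanishes. Orthogonal eigenfunctions give
uncorrelated sequences. Hence
$\|(V_0+V_{-1})/2\|^2\le(2/\gamma)\sum_j\|f_j\|^2$, and so
$\sum_j\|f_j\|^2\le4\cE/\gamma$.

The cross terms contribute twice the quantity
\[
 \sum_{k<n}\ip{\E_{\le k}D_{k-n}}{\E_{\ge0}D_{-1}}
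 =\Bigl\langle\frac{G_0-G_{-n}}\gamma-\sum_{k<n}\eta_{k-n},\
   \E_{\ge0}D_{-1}\Bigr\rangle .
\]
Here $\ip{G_0}{D_{-1}}=\gamma\|D_0\|^2/2$ and $\E_{\ge0}G_{-n}=h(X_0)$. So this
quantity is at most
\[
 \cE+2\cE/\gamma+\iota\sqrt{2n\cE}\le3\cE+2\cE/\gamma+n\iota^2/4 .
\]
Altogether $\sum_{k<n}\|g_{0,k}\|^2\le(2n+6+8/\gamma)\cE-n\iota^2/2$.
Multiplying by $\eps$ gives \eqref{eq:budget}. Finally, \eqref{eq:reduce}
follows from \eqref{eq:var}, \eqref{eq:budget} and Cauchy--Schwarz, because
$\sqrt{\gamma T}\iota=\sqrt{4\gamma}\sqrt{T\iota^2/4}$.
\end{proof}

\subsection{Short windows}

Lemmas 3.1 and 3.2 of \cite{XZ} give, for $n\ge2$,
\begin{equation}\label{eq:shortXZ}
 \Var F\le\frac2{1-e^{-1}}\max\{1,T\}\,T\cE .
\end{equation}
We need a smaller coefficient when $T$ is large.

\begin{lemma}\label{lem:short}
One has $\sqrt{\Var F}\le\bigl(\sqrt2+2\sqrt T+\sqrt{T(T+4)/3}\bigr)\sqrt\cE$.
\end{lemma}

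\begin{proof}
Let $\sigma_k=\|(\E_{\le k}-\E_{\le k-1})H_0\|$ and
$h(x)=\E[H_0\mid X_{-1}=x]$. As above, $\|h\|^2\le\|Qh\|^2\le2\cE$. Also
$\sigma_n=0$ and $\sigma_{-1}^2=\|h\|^2-\|Ph\|^2\le4\gamma\cE$. Expanding
$H_1-H_0$ in martingale differences gives
$\sum_k(\sigma_k-\sigma_{k-1})^2\le2\gamma^2\cE$. Comparing $\sigma_k$ with the
linear interpolation between $k=-1$ and $k=n$, we obtain
\[
 \sigma_k\le\sigma_{-1}
 +\Bigl(\frac{(k+1)(n-k)}{n+1}\,2\gamma^2\cE\Bigr)^{1/2}.
\]
Now use $\Var F=\|h\|^2+\sum_{k=0}^{n-1}\sigma_k^2$ and
$\sum_{k=0}^{n-1}(k+1)(n-k)=n(n+1)(n+2)/6$.
\end{proof}

\section{Resets and Carleson inequalities}\label{sec:resets}

\subsection{A Bellman inequality}

\begin{lemma}\label{lem:carleson}
Let $(Y_t)_{t\le n}$ be a square-integrable martingale for a filtration
$(\cG_t)$. Let $\rho_t\in\{0,1\}$ be $\cG_{t+1}$-measurable and conditionally
independent of $Y_{t+1}$ given $\cG_t$. Define $\xi_0=Y_0$ and
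$\xi_{t+1}=(1-\rho_t)\xi_t+Y_{t+1}-Y_t$. Then
\begin{equation}\label{eq:mass}
 \E\xi_n^2+\sum_{t<n}\E\rho_t\xi_t^2=\E Y_n^2 .
\end{equation}
If $w_t\ge c>0$ and $\alpha_t\ge0$ are adapted and
\[
 \frac1{\E[\rho_tc+(1-\rho_t)w_{t+1}\mid\cG_t]}\ge\frac1{w_t}+\alpha_t,
\]
then $\sum_{t<n}\E\alpha_t\xi_t^2\le\E Y_n^2/c$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:mass} follows from orthogonality. The variable
$\rho_t\xi_t+(1-\rho_t)\xi_{t+1}$ has conditional mean $\xi_t$. By
Cauchy--Schwarz,
\[
 \E\Bigl[\rho_t\frac{\xi_t^2}c+(1-\rho_t)\frac{\xi_{t+1}^2}{w_{t+1}}
 \Bigm|\cG_t\Bigr]\ge\frac{\xi_t^2}{w_t}+\alpha_t\xi_t^2 .
\]
Sum over $t$, and use $w_n\ge c$ and \eqref{eq:mass}.
\end{proof}

Fix a nonempty set $A\subseteq\Om$. Mark each time independently with
probability $p_0=4\eps/(1+4\eps)$, and adjoin the mark at time $t$ to
$\cG_{t+1}$. Call $t$ a \emph{reset}, and put $\rho_t=1$, if $Z_t\in\Delta$, or
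if $Z_t\in A^2$ and $t$ is marked. When $|A|=1$ the marks play no role. From now
on $\xi$ is the process of Lemma~\ref{lem:carleson} for $Y=M$, and
$\bar\xi_t=(1-\rho_t)\xi_t$. Thus $\xi_t$ is the increment of $M$ since the last
reset before $t$.

We have
$\E\xi_{t+1}\psi_{t+1}=\E\bar\xi_t(\psi_t-\eps g_t)+\E(M_{t+1}-M_t)^2$. Summing
and using $\psi_n=0$ gives the basic identity
\begin{equation}\label{eq:basic}
 \|M\|^2=\eps\sum_{t<n}\E\bar\xi_tg_t+\sum_{t<n}\E\rho_t\xi_t\psi_t .
\end{equation}
By \eqref{eq:mass} and Lemma~\ref{lem:vanish}, the last sum is at most
$\|M\|\Psi$, where
\begin{equation}\label{eq:Psi}
 \Psi^2:=\sum_{t<n}\E\rho_t\psi_t^2\le4\tn{\psi\one_{A^2}}^2 .
\end{equation}
In particular, $\Psi=0$ if $|A|=1$.

For a function $h$ on $\Om^2$ that vanishes on $\Delta$, put
$\bK h(z)=\E[(1-\rho_t)h(Z_{t+1})\mid Z_t=z]$. If $0\le h\le\bar h$, then
\begin{equation}\label{eq:crude}
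 h-\bK h\ge\eps\one_{\mathcal S}\quad\Longrightarrow\quad
 \tn{\xi\one_{\mathcal S}}^2\le4\bar h\|M\|^2 .
\end{equation}
To see this, apply Lemma~\ref{lem:carleson} with $w=(\bar h+h)/(4\bar h^2)$ and
$c=1/(4\bar h)$, using $1/w'-1/w\ge(w-w')/w^2$ and $w\le1/(2\bar h)$.

\subsection{Proof of Theorem~\ref{thm:all}}

Let $h(v,y)$ be the mean meeting time of two independent continuous-time chains
with generator $Q$. Then $-Lh=1$ off $\Delta$, and $Lh\ge0$ on $\Delta$. Let
$\gamma_2,\dots,\gamma_m\ge1$ be the nonzero eigenvalues of $-Q$, with
orthonormal eigenfunctions $\phi_i$, and put $t_0=\sum_i1/\gamma_i\le m-1$. We
claim that $h\le3t_0$.

Running three coalescing chains shows that $h$ satisfies the triangle
inequality. Thus $h(v,y)\le h_1(v)+h_1(y)$, where $h_1(y)=\sum_v\pi_vh(v,y)$.
Since $Qh_1\ge-1$, optional stopping gives $h_1(y)\le h_1(x)+\E_yT_x$, with
$T_x$ in continuous time. Average over $x\sim\pi$. The eigentime identity
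$\sum_x\pi_x\E_yT_x=t_0$ \cite[Chapter 3]{AF} yields $h_1\le\pi(h_1)+t_0$. The
function $\sum_{i=1}^m\phi_i\otimes\phi_i$, with $\phi_1=1$, is supported on
$\Delta$. Hence, in $L^2(\pi\otimes\pi)$,
\[
 \ip h{-Lh}=\pi(h_1)=-\sum_{i\ge2}\ip h{\phi_i\otimes\phi_i}
 \le\ip h{-Lh}^{1/2}(t_0/2)^{1/2}.
\]
So $\pi(h_1)\le t_0/2$, which proves the claim.

Take $|A|=1$. By \eqref{eq:basic} and \eqref{eq:crude},
$\|M\|^2\le12(m-1)\tn g^2$. If $T\ge6m$, then \eqref{eq:reduce} gives
\[
 \frac{\Var F}{T\cE}\le\frac2{3m}+(12m-4)\Bigl(1+\frac5{3m}\Bigr)
 =12m+16-\frac6m\le19m .
\]
If $T\le6m$ or $\cE=0$, use \eqref{eq:shortXZ} and $12/(1-e^{-1})<19$. \qed

\section{A Lyapunov function and the recursion}\label{sec:lyapunov}

From now on $m$ is large. Let $o$ be a state of largest mass, and let
$o\in S\subseteq A$, where either $S=A=\{o\}$ or $|S|\ge2$. Put $s_*=0$ in the
first case and $s_*=\eps/p_0=\frac14+\eps\le0.8$ in the second. Suppose that
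weights $\kappa_x>0$, $x\notin S$, satisfy
\begin{equation}\label{eq:kappa}
 \delta:=\sum_{x\notin S}\kappa_x\le\frac1{100},\qquad
 \Sigma_S\le\frac12,\qquad
 30\sqrt{\Sigma_S\Sigma_A}\le\pi_*(S),
\end{equation}
where $\Sigma_B=\sum_{x\notin B}\pi_x/\kappa_x$.

\begin{proposition}\label{prop:lyap}
There are a function $\varphi\ge0$ on $\Om$ and a concave nondecreasing function
$W:[0,\infty)\to(0,\frac12]$ with the following properties. Put
$\Phi(v,y)=s_*+\varphi(v)+\varphi(y)$ off $\Delta$ and $\Phi=0$ on $\Delta$. Put
$w=W(\Phi)$, $c=W(0)$ and $C=1/c$.
\begin{enumerate}
\item[(a)] We have $\pi(\varphi)\le\pi_*(S)/10$, and
$\Phi-\bK\Phi\ge0.4\,\eps(1+\Phi)$ off $\Delta$.
\item[(b)] Off $\Delta$, $c+\bK(w-c)\le w/(1+\eps w)$. The function $w_1$ equal
to $W(s_*+\varphi)$ off $A$ and to $c$ on $A$ satisfies
$Pw_1\le w_1/(1+\gamma w_1)$ off $A$.
\item[(c)] If $S=\{o\}$, then $C+4\gamma\le C_m+22\delta$. If $|S|\ge2$, then
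\[
 C+4\gamma\le C_m-\min\{|S|-\tfrac32,\ m/3\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the function $\varphi$.}
If $f$ vanishes on $S$, the spectral gap and Cauchy--Schwarz give
\[
 \ip f{(-Q-1+\kappa)f}_\pi\ge\ip f{\kappa f}_\pi-\pi(f)^2
 \ge\tfrac12\ip f{\kappa f}_\pi .
\]
So the restriction of $-Q-1+\kappa$ to $S^c$ is positive definite. Its
off-diagonal entries are nonpositive, so its inverse is entrywise nonnegative.
Let $\varphi\ge0$ solve
\[
 -Q\varphi=(1-\kappa)\varphi+\one_{A^c}\ \text{ on }S^c,\qquad
 \varphi=0\ \text{ on }S.
\]
Then
$\frac12\ip\varphi{\kappa\varphi}_\pi\le\pi(\varphi\one_{A^c})
\le(\Sigma_A\ip\varphi{\kappa\varphi}_\pi)^{1/2}$. Therefore
$\pi(\varphi)\le2\sqrt{\Sigma_S\Sigma_A}$. On $S$ we have $Q\varphi\ge0$, and
\[
 \sum_{x\in S}\pi_xQ\varphi(x)\le\pi(\varphi)+\pi(A^c)
 \le3\sqrt{\Sigma_S\Sigma_A}.
\]
Hence $Q\varphi\le0.1$ on $S$.

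For $s\ge s_*$ and $x=s-s_*$, put
\[
 e(x)=\sum_{z\notin S:\,\varphi(z)\le x}\kappa_z\varphi(z)\le\delta x,\qquad
 d(s)=x+0.8-e(x).
\]
We claim that
\begin{equation}\label{eq:drift}
 \Phi-\bK\Phi\ge\eps\,d(\Phi)\qquad\text{off }\Delta .
\end{equation}
Let $v\ne y$ and $x=\varphi(v)+\varphi(y)$. Setting $\Phi$ to zero on $\Delta$
only increases the left side. If $(v,y)\notin A^2$, then
$-Q\varphi(v)-Q\varphi(y)\ge x-e(x)+0.9$. If $(v,y)\in A^2$, then
\[
 \frac{\Phi-\bK\Phi}\eps\ge\frac{p_0}\eps(s_*+x)+(1-p_0)(x-e(x)-0.2)
 \ge x-e(x)+0.8,
\]
because $p_0s_*=\eps\le1$. This proves \eqref{eq:drift}, and (a) follows.

\emph{Step 2: the function $W$.}
Let $\mathcal V\subset(0,\infty)$ be the set of off-diagonal values of $\Phi$,
and put $f(w)=w^2/(1+\eps w)$. We define $W$ from right to left, piecewise
linearly. Set $W=\frac12$ on $[\max\mathcal V,\infty)$. On the interval between
$s\in\mathcal V$ and the preceding point of $\mathcal V\cup\{0\}$, let the slope
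be the larger of $f(W(s))/d(s)$ and the slope to the right of $s$. Let
$s_1<s_2<\cdots$ be the points where the slope changes, and put $s_0=0$. Then
\begin{equation}\label{eq:steps}
 W(s_{i-1})=W(s_i)-t_if(W(s_i)),\qquad t_i=\frac{s_i-s_{i-1}}{d(s_i)} .
\end{equation}
Since $d(s)\ge0.99s$, we have $t_i\le1.02$, and $W$ stays positive throughout the
construction. It is concave, and $W'(s-)d(s)\ge f(W(s))$ on $\mathcal V$.
Concavity and \eqref{eq:drift} now give
$c+\bK(w-c)\le w-\eps f(w)=w/(1+\eps w)$.

For $y\notin A$ we have $s=s_*+\varphi(y)=\Phi(o,y)\in\mathcal V$ and
$-Q\varphi(y)\ge d(s)$. The same argument gives
$Pw_1\le w_1-\gamma f(w_1)\le w_1/(1+\gamma w_1)$. This proves (b).

\emph{Step 3: counting scales.}
Put $y_i=s_i-s_*+0.8$ and $t_i^0=(y_i-y_{i-1})/y_i\le1$. Then
\begin{equation}\label{eq:excess}
 0\le\sum_i(t_i-t_i^0)\le1.02\sum_{z\notin S}\kappa_z\varphi(z)
 \sum_{i:\,y_i\ge\varphi(z)}\frac{y_i-y_{i-1}}{y_i^2}\le2.04\,\delta .
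\end{equation}
List the values of $\varphi$ on $S^c$, with multiplicity, as
$\varphi_1\le\dots\le\varphi_k$, where $k=m-|S|$. Put $\varphi_0=\varphi_{-1}=0$.
If $v\ne y$ and $\varphi(v)+\varphi(y)>\varphi_{j-1}+\varphi_{j-2}$, then one of
the two summands is at least $\varphi_j$. Write $\sum_it_i^0$ as the integral of
the function equal to $1/y_i$ on $(s_{i-1},s_i]$. The interval
$s_*+(\varphi_{j-1}+\varphi_{j-2},\,\varphi_j+\varphi_{j-1}]$ has length at most
$\varphi_j$, and the integrand on it is at most $1/\varphi_j$. On $(0,s_*]$ the
integrand is at most $1/0.8$. Hence
\begin{equation}\label{eq:count}
 \sum_it_i^0\le m-|S|+1.25s_* .
\end{equation}

\emph{Step 4: comparison with $q_r$.}
Put $q_{-1}=\frac12$. Let $\Lambda$ be the piecewise linear function on
$[2,\infty)$ with $\Lambda(1/q_j)=j+1$ for $j\ge-1$. It is convex, its slopes lie
in $[\frac12,1]$, and $\Lambda(C_m)=m-1$. The convex map $Y\mapsto Y^2/(Y-1)$
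sends $1/q_j$ to $1/q_{j+1}$, so $\Lambda(Y^2/(Y-1))\le\Lambda(Y)+1$. By
convexity in $t$,
\[
 \Lambda\bigl(Y^2/(Y-t)\bigr)\le\Lambda(Y)+t\qquad(0\le t\le1).
\]
With $Y=1/W(s_i)$ and $Y'=1/W(s_{i-1})$, equation \eqref{eq:steps} reads
\[
 Y'=Y+\frac{t_iY}{Y+\eps-t_i}
 =\frac{Y^2}{Y-t_i}-\frac{\eps(Y'-Y)}{Y-t_i}
 \le\frac{Y^2}{Y-t_i^0}+5(t_i-t_i^0)-\eps\log\frac{Y'}Y .
\]
Apply $\Lambda$ and sum over $i$. By \eqref{eq:excess} and \eqref{eq:count},
\[
 \Lambda(C)\le m-|S|+1.25s_*+11\delta-\frac\eps2\log\frac C2 .
\]
If $C<m/2$, then (c) is clear. Otherwise $\frac12\log(C/2)\ge10$ for large $m$.
Since $4\gamma=8\eps$, we get
\[
 \Lambda(C+4\gamma)\le m-|S|+\tfrac13\one\{|S|\ge2\}+11\delta .
\]
The bounds on the slopes of $\Lambda$ give (c).
\end{proof}

Part (b) and Lemma~\ref{lem:carleson} give the first of the following
inequalities. Part (a) and \eqref{eq:crude}, with
$h=2.5\log(1+\min\{\Phi,s\})$, give the second:
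\begin{equation}\label{eq:carl}
 \tn{\xi\one_{\Delta^c}}^2\le C\|M\|^2,\qquad
 \tn{\bar\xi\one_{\{\Phi\le s\}}}^2\le10\log(1+s)\|M\|^2 .
\end{equation}

\section{Heavy states}\label{sec:heavy}

\subsection{Three regimes}

For the rest of the paper suppose, for a contradiction, that $m$ is large and
\begin{equation}\label{eq:counter}
 \Var F>C_mT\cE .
\end{equation}
By \eqref{eq:shortXZ}, $\cE>0$ and $T\ge m/4$. Lemmas~\ref{lem:short}
and~\ref{lem:budget} then show that
\begin{equation}\label{eq:standing}
 T\ge2.9m,\qquad\tn g^2\le2T\cE,\qquad
 \|M\|\ge\bigl(\sqrt{C_m}-O(1)\bigr)\sqrt{T\cE},\qquad\Var F\le2\|M\|^2 .
\end{equation}

Put
\[
 p=\max_{x\ne o}\pi_x,\qquad\Om_s=\{x:\pi_x\ge pm^{-s}\},\qquad
 J=|\Om_{10}|,\qquad\ell=\log^2m,
\]
and let $Z_*=\sum_{x\ne o}\sqrt{\pi_x/p}\le2J$. We choose the data of
Section~\ref{sec:lyapunov} as follows.
\begin{center}
\begin{tabular}{@{}lllll@{}}
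\toprule
Regime & Condition & $S$ & $A$ & $\kappa_x$\\
\midrule
I & $J>\ell^4$ & $\Om_{10}$ & $\Om_{50}$ & $\sqrt{\pi_x/p}$\\
II & $J\le\ell^4$, and $p>m^{-0.1}$ or $Tp>m^{1.5}$
 & $\Om_{0.01}$ & $\Om_{0.1}$ & $\sqrt{\pi_x/p}$\\
III & $J\le\ell^4$, $p\le m^{-0.1}$, $Tp\le m^{1.5}$
 & $\{o\}$ & $\{o\}$ & $30Z_*\sqrt{p\pi_x}/\pi_o$\\
\bottomrule
\end{tabular}
\end{center}
Conditions \eqref{eq:kappa} hold in each regime.
\begin{itemize}
\item In regime I, $\delta\le m^{-4}$, $\Sigma_S\le pm^{-4}$ and
$\Sigma_A\le pm^{-24}$.
\item In regime II, $\delta\lesssim m^{-0.005}$, $\Sigma_S\lesssim pm^{-0.005}$
and $\Sigma_A\lesssim pm^{-0.05}$.
\item In regime III, $\Sigma_S=\Sigma_A=\pi_o/30$ and $\delta\lesssim p$.
\end{itemize}
We used here that $\pi_o\ge1/(2J)$, so that $\pi_o\gtrsim1$ in regimes II and
III.

\subsection{A rectangle estimate}

Put $B=\Om_{50}$, $B'=\Om_{100}$ and $\mathcal B=B'\times B'$. The next lemma
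uses Lemma~\ref{lem:vanish} at all four corners of a rectangle of intervals.

\begin{lemma}\label{lem:rectangle}
One has
$\tn{\psi\one_{B^2}}\le2\ell\,\tn{g\one_{\mathcal B}}
+O(\sqrt{J\ell^3\cE})+m^{-3}\|M\|$.
\end{lemma}

\begin{proof}
Let $N,N'$ be independent Poisson variables of mean $\ell/\gamma$, independent of
everything else, and put $\psi^*=\psi_{a-N,b+N'}$. We work on the event
$X_a=v\in B$, $X_b=y\in B$. All norms below are restricted to this event, and
$\E_{a,b}$ also averages over $N,N'$.

The pair $(N,N')$ has the law of the numbers of left and right steps among a
Poisson number, of mean $\ell/\eps$, of growth steps. Continuing the growth beyond
time $n$, we get
\[
 \psi_t-\E[\psi^*_t\mid\cG_t]=\eps\sum_{j\ge0}\Pp(N+N'>j)\,\E[g_{t+j}\mid\cG_t].
\]
Reversibility gives $P^i(v,(B')^c)\le\pi((B')^c)/\pi_v\le m^{-49}$, and likewise
for $y$. Also $\|g_t\|^2\le8\cE$ for all $t$. Split $g_{t+j}$ according to whether
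$Z_{t+j}\in\mathcal B$, and use conditional Cauchy--Schwarz on the complement.
This gives
\begin{equation}\label{eq:rect1}
 \tn{\psi-\E_{a,b}\psi^*}\le\ell\,\tn{g\one_{\mathcal B}}
 +O(\sqrt{\ell^3\cE})+O(\ell m^{-24}\sqrt{T\cE}).
\end{equation}

To bound $\E_{a,b}\psi^*$, write $\psi^*=\psi+\alpha^L+\alpha^R+\square$, where
$\alpha^L=\psi_{a-N,b}-\psi_{a,b}$ and $\alpha^R=\psi_{a,b+N'}-\psi_{a,b}$. By
\eqref{eq:psi},
\begin{align*}
 \alpha^R&=(\E_{\le b+N'}-\E_{\le b})G_a-\E_{\ge a}(G_{b+N'-n}-G_{b-n}),\\
 \square&=(\E_{\le b+N'}-\E_{\le b})(G_{a-N}-G_a)
   -(\E_{\ge a-N}-\E_{\ge a})(G_{b+N'-n}-G_{b-n}),
\end{align*}
where $N,N'$ are held fixed in the conditional expectations. For any $Y\in L^2$
we have $\sum_b\|(\E_{\le b+j}-\E_{\le b})Y\|^2\le j\|Y\|^2$, and similarly on the
left. Moreover $\|G_i-G_0\|\le i\gamma\sqrt{2\cE}$. With \eqref{eq:standing} it
follows that
\[
 \tn{\alpha^L}+\tn{\alpha^R}=O(\ell\|M\|),\qquad\tn\square^2=O(\ell^3\cE).
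\]

Let $A'=\{x:\pi_x\ge m^{-10}\}$, so that $|A'|\le J$ and $\pi(A')\ge1-m^{-9}$.
Define
\[
 \omega=\frac{\one\{X_{a-N}=X_{b+N'}\in A'\}}{\pi(X_{b+N'})}.
\]
If $o\notin V\subseteq\Om$, the spectral gap gives
$|e^{\ell Q}(v,V)-\pi(V)|\le e^{-\ell}\sqrt{mp/\pi_v}\le m^{-100}$. By taking
complements, this bound holds for every $V$. Thus
$e^{\ell Q}(v,x)/\pi_x=1+O(m^{-90})$ on $A'$, and likewise for $y$. Consequently
$\E_{a,b}\omega^2\le2J$. If we condition also on just one of the two extensions,
the mean of $\omega$ is within $O(m^{-4})$ of $1$ in $L^2$. Therefore
\[
 \tn{\E_{a,b}[(\omega-1)\psi^*]}
 \le O(m^{-4})\bigl(\tn{\psi\one_{B^2}}+\ell\|M\|\bigr)+O(\sqrt{J\ell^3\cE}).
\]
By Lemma~\ref{lem:vanish}, $\omega\psi^*=0$ unless $b-a+N+N'>n$. In that case
$\psi^*=G_{a-N}-G_{b+N'-n}$. Hence
\[
 \tn{\E_{a,b}[\omega\psi^*]}^2
 \le2J\eps\sum_{k<n}2\gamma^2\cE\,\E(k+N+N'-n)_+^2=O(J\ell^3\cE).
\]
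Combine the last two displays with \eqref{eq:rect1}, and absorb the term
$O(m^{-4})\tn{\psi\one_{B^2}}$ into the left side.
\end{proof}

\subsection{Exclusion of regime I}

In regimes I and II we have $A\subseteq B$ and $\pi(\varphi)\le p$. Hence
\begin{equation}\label{eq:PhiB}
 \Phi\le3m^{100}\qquad\text{on }\mathcal B .
\end{equation}
Split the first sum in \eqref{eq:basic} according to whether $Z_t\in\mathcal B$.
Then \eqref{eq:Psi}, \eqref{eq:carl} and Lemma~\ref{lem:rectangle} give, in both
regimes,
\begin{equation}\label{eq:split}
 \|M\|\le\sqrt{C+1}\,\tn{g\one_{\mathcal B^c}}+6\ell\,\tn{g\one_{\mathcal B}}
 +O(\sqrt{J\ell^3\cE}).
\end{equation}
The first two terms add up to at most $\sqrt{C+37\ell^2}\,\tn g$. In regime I,
\eqref{eq:reduce}, Proposition~\ref{prop:lyap}(c) and $T\ge m\ge J$ therefore
yield
\[
 \frac{\Var F}{T\cE}\le C_m-\min\{J-\tfrac32,\ m/3\}
 +O\bigl(\ell^3+\sqrt{J\ell^3}\bigr).
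\]
Since $\ell^4<J\le m$, this contradicts \eqref{eq:counter}. So regime I cannot
occur.

\section{Resets after a deep excursion}\label{sec:deep}

This section concerns regime II. There the saving in
Proposition~\ref{prop:lyap}(c) may be only $1/2$, so we need a finer bound on the
last sum in \eqref{eq:basic}.

Let $x=\tn{g\one_{\mathcal B}}^2/(T\cE)$. By \eqref{eq:budget},
\eqref{eq:standing} and \eqref{eq:split},
\[
 \sqrt{C_m}-O(1)\le\frac{\|M\|}{\sqrt{T\cE}}
 \le\sqrt{(C_m+1)(1+10/T-x)}+(\log m)^{O(1)} .
\]
Thus $x\lesssim m^{-1/2}$. With Lemma~\ref{lem:rectangle} we obtain
\begin{equation}\label{eq:smallpsi}
 \|M\|^2\le2mT\cE,\qquad\Psi^2+\tn{\psi\one_{B^2}}^2\lesssim m^{-1/2}T\cE .
\end{equation}

\subsection{The value of $\psi$ after a deep excursion}

Put $r=\lceil\ell/\eps\rceil$. Call $t$ \emph{deep} if $t\ge r$ and
$Z_{t-r}\notin B^2$.

\begin{lemma}\label{lem:deep}
One has
$\sum_{t<n}\E[\rho_t\psi_t^2;\ t\text{ deep}]
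\lesssim(m^{0.1}/p+m^{-48}T)\cE$.
\end{lemma}

\begin{proof}
Let $\mathrm b_r(j)=2^{-r}\binom rj$ and
\[
 \chi_k=\one\{X_k\in A\}\sum_{j=0}^r\mathrm b_r(j)\one\{X_{k-j}\notin B\}.
\]
By reflection, the sum in the lemma is at most
$8\eps\sum_{r\le k<n}\E[\psi_{0,k}^2\chi_k;\ X_0\in A]$. We will express
$\psi_{0,k}$ through martingales in $k$ and apply Carleson embedding.

\emph{Step 1: hitting $o$.}
The kernel $P$ killed at $o$ is nonnegative. By the spectral gap its top
eigenvalue, and hence its norm on $L^2(\pi)$, is at most $1-\gamma\pi_o$. Since
$1-\pi_o\le mp$, it follows that
\[
 \theta(i)^2:=\max_{x\in A}\Pp_x(T_o\ge i)
 \le\min\{1,\ me^{-\gamma\pi_o(i-1)}\}\qquad(i\in\mathbb Z).
\]
In particular $\gamma\sum_{i\ge1}\theta(i)\lesssim1$. Choose $i_0\ge1$ with
$\gamma i_0\lesssim1$ and $\Pp_x(T_o\le i_0)\ge\frac12$ on $A$. The spectral
theorem gives $\sum_{i\le i_0}P^i(o,o)\ge(i_0+1)\pi_o$. So, for $v,y\in A$,
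\begin{equation}\label{eq:avg}
 \sum_{i=0}^{3i_0}P^i(v,y)\ge\frac{\pi_y}{2\pi_o}\sum_{i=0}^{2i_0}P^i(y,o)
 \ge\frac{(i_0+1)\pi_y}4 .
\end{equation}

\emph{Step 2: Carleson embedding.}
Let $(Y_k)$ be a martingale for $\sigma(X_i:i\le k)$. We claim that
\begin{equation}\label{eq:embed}
 \eps\sum_{r\le k<n}\E Y_k^2\chi_k\lesssim(1+Tpm^{-49})\,\E Y_n^2 .
\end{equation}
Starting at any time $k$, the weights $\chi_{k'}$ vanish until the next visit to
$A$. From there until $r$ steps after the following visit to $o$, their expected
sum is at most $\max_{x\in A}\E_xT_o+r\lesssim1/\eps$. Afterwards it is at most
$n\pi(B^c)/\pi_o$, because $P^i(o,B^c)\le\pi(B^c)/\pi_o$. Thus
$\E_{\le k}\,\eps\sum_{k\le k'<n}\chi_{k'}\lesssim1+Tpm^{-49}$. Replace $Y_k^2$ by
$\max_{j\le k}Y_j^2$, sum by parts, and apply Doob's inequality. This proves
\eqref{eq:embed}.

\emph{Step 3: a decomposition of $\psi$.}
Let $a^*\le a$ and $b^*\ge b$ be the nearest times at which the trajectory is at
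$o$. Write $\psi=\psi^L+\psi^R+\psi^0$, where
\[
 \psi^L_{a,b}=\E_{a,b}(G_a-G_{a^*}),\quad
 \psi^R_{a,b}=\E_{a,b}(G_{b^*-n}-G_{b-n}),\quad
 \psi^0_{a,b}=\E_{a,b}(G_{a^*}-G_{b^*-n}).
\]
Then $\psi^L_{a,b}$ is a martingale in $b$. Since
$G_a-G_{a^*}=\gamma\sum_{i\ge1}D_{a-i}\one\{a^*\le a-i\}$, conditional
Cauchy--Schwarz gives
\begin{equation}\label{eq:psiL}
 \|\psi^L_{a,b}\one\{X_a\in A\}\|\le\gamma\sum_{i\ge1}\theta(i)\sqrt{2\cE}
 \lesssim\sqrt\cE .
\end{equation}
Symmetrically, $\psi^R_{a,b}$ is a martingale as $a$ decreases, with the same
bound on $\{X_b\in A\}$. Hence, for $0\le i\le3i_0$,
\begin{equation}\label{eq:psiR}
 \eps\sum_k\E[(\psi^R_{-i,k}-\psi^R_{0,k})^2;\ X_k\in A]\lesssim\cE .
\end{equation}
By Lemma~\ref{lem:vanish}, the event $\{b^*-a^*\le n\}$ contributes nothing to
$\psi^0$. Therefore
$\psi^0_{a,b}=-\gamma\sum_s\E_{a,b}[D_s\one\{a^*\le s<b^*-n\}]$. The two
extensions are conditionally independent, so for $k\le n$,
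\[
 \|\psi^0_{0,k}\one\{X_0,X_k\in A\}\|
 \le\gamma\sqrt{2\cE}\sum_{i\in\mathbb Z}\theta(i)\theta(n-k-i)
 \le2\gamma\sqrt{2\cE}\sum_{i\ge(n-k)/2}\theta(i).
\]
The bound on $\theta$ now yields
\begin{equation}\label{eq:psi0}
 \eps\sum_{k\le n}\E[(\psi^0_{0,k})^2;\ X_0,X_k\in A]\lesssim\cE .
\end{equation}

\emph{Step 4: conclusion.}
The terms with $k>n-3i_0$ contribute $\lesssim\cE$ in total, because
$\|\psi_{0,k}\|\le(n-k)\gamma\sqrt{2\cE}$. For the other terms, the contributions
of $\psi^L$ and $\psi^0$ are bounded by \eqref{eq:embed}, \eqref{eq:psiL} and
\eqref{eq:psi0}. It remains to treat $\psi^R$. For $0\le i\le3i_0$,
Lemma~\ref{lem:vanish} gives
\[
 \psi^R_{0,k}=-\psi^L_{-i,k}-\psi^0_{-i,k}-(\psi^R_{-i,k}-\psi^R_{0,k})
 \qquad\text{on }\{X_{-i}=X_k\}.
\]
Square, multiply by $\eps\chi_k\one\{X_0\in A,\ X_{-i}=X_k\}$, take expectations,
sum over $k$, and average over $i$. By \eqref{eq:avg}, the left side is at least
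\[
 \frac{\pi_*(A)}{12}\,\eps\sum_k\E[(\psi^R_{0,k})^2\chi_k;\ X_0\in A].
\]
By \eqref{eq:embed}--\eqref{eq:psi0}, the right side is
$\lesssim(1+Tpm^{-49})\cE$. Since $\pi_*(A)\ge pm^{-0.1}$, the lemma follows.
\end{proof}

\subsection{The cost of the additional resets}

\begin{proposition}\label{prop:resets}
In regime II, $\sum_{t<n}\E\rho_t\xi_t\psi_t\le R\|M\|\sqrt{T\cE}$, where
\[
 R\lesssim m^{-3/4}+\Bigl(\frac{m^{0.1}}{Tp}\Bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
Only resets with $Z_t\notin\Delta$ contribute. For the deep ones, use
Cauchy--Schwarz, \eqref{eq:mass} and Lemma~\ref{lem:deep}. We claim that the
expected sum of $\xi_t^2$ over the remaining ones is $\lesssim T\cE$. By
\eqref{eq:smallpsi} and \eqref{eq:standing}, their contribution is then
$\lesssim m^{-1/4}T\cE\lesssim m^{-3/4}\|M\|\sqrt{T\cE}$, as required.

Let $\sigma$ be the last reset before $t$; it exists because $0$ is a reset. With
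$s=\max\{\sigma,t-r\}$,
\[
 \xi_t=\xi_{t-r}\one\{\sigma<t-r\}+\psi_t-\psi_s+\eps\sum_{s\le i<t}g_i .
\]
We bound the expected sum of squares of each term. The intervals $[s,t)$ are
disjoint, so the last term gives at most $\eps r\tn g^2\lesssim T\cE$. The terms
$\psi_t$ and $\psi_\sigma$ each give at most $\Psi^2$. If $\sigma<t-r$, then
$Z_{t-r}\in B^2$, and time $t$ is marked with probability $p_0\le4\eps$. So
$\psi_{t-r}$ gives at most $4\tn{\psi\one_{B^2}}^2$. Finally, for
$z\in B^2\setminus\Delta$, Proposition~\ref{prop:lyap}(a) and \eqref{eq:PhiB} show
that
\[
 \bK^r\one_{\Delta^c}(z)\le(1-0.4\eps)^r(1+\Phi(z))\le m^{-2}.
\]
So the first term gives at most $4m^{-2}\tn{\xi\one_{\Delta^c}}^2$, which is
$O(T\cE)$ by \eqref{eq:carl} and \eqref{eq:smallpsi}.
\end{proof}

\section{The terminal layer}\label{sec:terminal}

In this section the regime is II or III. In both, $C\le(1+o(1))m$ and
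$\Psi=o(\|M\|)$. Put $u=m^{0.9}$ and $r_0=\lfloor u/\eps\rfloor$.

\begin{proposition}\label{prop:terminal}
One has
$\eps\sum_{t<n}\E\bar\xi_tg_t\le\|M\|\sqrt{C(\tn g^2-u\cE/50)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: energy far from a reset is wasted near time $n$.}
Put $\beta=C-1/w$, which vanishes on $\Delta$, and define
\[
 1/w_t=\max\{1/w(Z_t),\ C-2\eps(n-t)\}.
\]
By Proposition~\ref{prop:lyap}(b), Lemma~\ref{lem:carleson} applies with
$\alpha_t=\eps(1+\one\{\beta(Z_t)\ge2\eps(n-t)\})$ off $\Delta$. Let $\mathcal T_t$
be the event that $Z_t\in\Delta$ or $\beta(Z_t)\ge2\eps(n-t)$. Since $\bar\xi=0$ on
$\Delta$, Cauchy--Schwarz gives
\begin{equation}\label{eq:term1}
 \eps\sum_{t<n}\E\bar\xi_tg_t
 \le\|M\|\sqrt{C\bigl(\tn g^2-\tfrac12\tn{g\one_{\mathcal T}}^2\bigr)} .
\end{equation}
Define
\[
 U=\{y:\ \varphi(y)\ge m,\ \ C-1/W(s_*+\varphi(y))\ge2u\},\qquad
 \zeta_j=\|g_{0,n-1-j}\one\{X_{n-1-j}\in U\}\|.
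\]
If $t\ge n-r_0$ and $X_{b_t}\in U$, then $\mathcal T_t$ holds. So
$\tn{g\one_{\mathcal T}}^2\ge\eps\sum_{j<r_0}\zeta_j^2$. We will prove that
\begin{equation}\label{eq:goal}
 \sum_j\mathrm b_r(j)\zeta_j^2\ge\cE/10\qquad\text{for }0\le r<r_0,
\end{equation}
where $\mathrm b_r(j)=2^{-r}\binom rj$. As $\sum_{r\ge0}\mathrm b_r(j)=2$, summing
over $r$ then gives $\tn{g\one_{\mathcal T}}^2\ge\eps r_0\cE/20\ge u\cE/25$. With
\eqref{eq:term1}, this proves the proposition.

\emph{Step 2: shifting the drift.}
Fix $r<r_0$. Put $\hat g_t=\frac12(g_t+\E[g_{t+r}\mid\cG_t])$ for $t<n-r$, and
$\hat g_t=0$ otherwise. Set $\bar\xi_s=M_s=0$ for $s\le0$, and let
$M_t^*=\max_{t-r\le s\le t}|M_s-M_{t-r}|$. Then
\[
 |\bar\xi_t-\bar\xi_{t-r}|\le3M_t^*+|\xi_\sigma|,
\]
where $\sigma$ is the first reset in $(t-r,t]$, and the last term is absent if
there is none. Doob's inequality and \eqref{eq:mass} give
$\tn{\bar\xi_\cdot-\bar\xi_{\cdot-r}}^2=O(u\|M\|^2)$. Moreover,
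\[
 \sum_{t<n}\E\bar\xi_t(g_t-\hat g_t)
 =\frac12\sum_{t<n}\E(\bar\xi_t-\bar\xi_{t-r})g_t
 +\frac12\sum_{n-r\le t<n}\E\bar\xi_tg_t .
\]
After multiplication by $\eps$, the right side is
$O(\|M\|\sqrt{uT\cE})+O(\|M\|\sqrt{Cu\cE})$. This is $o(\|M\|^2)$ by
\eqref{eq:standing}. Hence \eqref{eq:basic} gives
\begin{equation}\label{eq:term2}
 (1-o(1))\|M\|^2\le\eps\sum_{t<n}\E\bar\xi_t\hat g_t .
\end{equation}

\emph{Step 3: removing pairs outside $U$.}
The function $s\mapsto C-1/W(s)$ is concave and nondecreasing, and it vanishes at
$0$. Also $\Phi(v,y)\le2(s_*+\max\{\varphi(v),\varphi(y)\})$. So if $v,y\notin U$,
then $\Phi(v,y)\le3m$ or $\beta(v,y)\le4u$. By Proposition~\ref{prop:lyap}(b) and
Jensen's inequality, $\beta-\bK\beta\ge\eps$ off $\Delta$. Apply \eqref{eq:crude}
with $h=\min\{\beta,4u\}$, and apply \eqref{eq:carl} with $s=3m$. We find
$\tn{\bar\xi\one_{U^c\times U^c}}^2=O(u\|M\|^2)$. As $\tn{\hat g}\le\tn g$, these
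pairs contribute $o(\|M\|^2)$ to \eqref{eq:term2}. Using \eqref{eq:carl},
\eqref{eq:standing} and reflection, we conclude that
\begin{equation}\label{eq:term3}
 (1-o(1))\sqrt{T\cE}\le\sqrt2\,\tn{\hat g\one_{\Om\times U}} .
\end{equation}

\emph{Step 4: the two parts of $\hat g$.}
For $b-a<n-r$ we have $\hat g=g^R+g^L$, where
\[
 g^R_{a,b}=\frac12\sum_j\mathrm b_r(j)\E_{a,b}(D_{b-n}+D_{b-n+j}),\qquad
 g^L_{a,b}=\frac12\sum_j\mathrm b_r(j)\E_{a,b}(D_{a-1}+D_{a-1-j}).
\]
In the norms below both are restricted to $t<n-r$. With $a'=b-(n-1-j)\le a$,
definition \eqref{eq:psi} shows that
$\E_{a,b}(D_{b-n}+D_{b-n+j})=\E_{a,b}\,g_{a',b}$. Therefore
\begin{equation}\label{eq:term4}
 2\tn{g^R\one_{\Om\times U}}^2\le\frac T4\sum_j\mathrm b_r(j)\zeta_j^2 .
\end{equation}

The process $Y_k=g^L_{0,k}$ is a martingale in $k$, with $\|Y_k\|^2\le2\cE$. Let
$Y'_k$ be its value at the last visit of $X$ to $A$ in $[0,k)$, or $0$ if there is
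none. Apply Lemma~\ref{lem:carleson} with $\rho_k=\one\{X_k\in A\}$ and the
function $w_1$ of Proposition~\ref{prop:lyap}(b). This gives
\[
 \gamma\sum_{k<n}\E[(Y_k-Y'_k)^2;\ X_k\notin A]\le2C\cE .
\]
By Proposition~\ref{prop:lyap}(a),
$\pi(U)\le\pi(\varphi)/m\le m^{-0.9}\pi_*(A)$, and in particular
$U\cap A=\emptyset$. By Kac's formula, an excursion from $x\in A$ back to $A$ makes
on average at most $\pi(U)/\pi_x$ visits to $U$. Hence
$\gamma\sum_{k<n}\E[(Y'_k)^2;\ X_k\in U]\le2m^{-0.9}T\cE$. Since $T\ge2.9m$, we
obtain
\begin{equation}\label{eq:term5}
 2\tn{g^L\one_{\Om\times U}}^2\le\gamma\sum_{k<n}\E[Y_k^2;\ X_k\in U]
 \le\Bigl(\frac2{2.9}+o(1)\Bigr)T\cE .
\end{equation}
As $1-\sqrt{2/2.9}>0.169$, inequalities \eqref{eq:term3}, \eqref{eq:term4} and
\eqref{eq:term5} give $\sum_j\mathrm b_r(j)\zeta_j^2\ge4(0.16)^2\cE>\cE/10$. This
is \eqref{eq:goal}.
\end{proof}

\section{Proof of the exact bound}\label{sec:proof}

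\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:XZ}, it suffices to show that \eqref{eq:counter} is impossible for
large $m$. Regime I was excluded in Section~\ref{sec:heavy}. In the other two
regimes, \eqref{eq:basic} and Proposition~\ref{prop:terminal} give
\[
 \|M\|\le\sqrt{C(\tn g^2-m^{0.9}\cE/50)}+R\sqrt{T\cE}.
\]
Here $R=0$ in regime III. In regime II, $R$ is given by
Proposition~\ref{prop:resets}, and $R=o(1)$. Let $C^+=C_m+22\delta$ in regime III
and $C^+=C_m-\frac12$ in regime II. By \eqref{eq:reduce} and
Proposition~\ref{prop:lyap}(c),
\begin{equation}\label{eq:final}
 \frac{\Var F}{T\cE}\le C^+-\frac{m^{1.9}}{60T}+3\sqrt m\,R .
\end{equation}

In regime III we have $\delta\lesssim p\le m^{1.5}/T$. So the right side of
\eqref{eq:final} is less than $C_m$.

In regime II we have
\[
 \sqrt m\,R\lesssim m^{-1/4}+\Bigl(\frac{m^{1.1}}{Tp}\Bigr)^{1/2}.
\]
If $Tp>m^{1.5}$, then $\sqrt m\,R=o(1)$. If $p>m^{-0.1}$, the arithmetic--geometric
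mean inequality gives $3\sqrt m\,R\le\frac14+m^{1.3}/T$. In both cases the right
side of \eqref{eq:final} is less than $C_m$.

This contradicts \eqref{eq:counter}. Hence $\Var F\le C_mT\cE$ for all $P$, $n$ and
$F$, that is, $c_m^\star\ge q_{m-2}$. The asymptotic formula follows from
$C_m=m+\log m+O(1)$.
\end{proof}

\section{Conclusion}

The nested rare-state chains of Xiang and Zhang are extremal on every sufficiently
large state space. This determines the leading constant and all lower-order terms
of $c_m^\star$. The recursion $q_{r+1}=q_r(1-q_r)$ appears in the lower bound for a
general reason: it is the cost, in Lemma~\ref{lem:carleson}, of crossing one scale
of a Lyapunov function, and two distinct states give at most $m-1$ scales.

The equality $c_m^\star=q_{m-2}$ is now known for $m=2$ \cite{XZ} and for
$m\ge m_0$. We expect it to hold for every $m$. Our proof needs $m$ to be large in
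order to absorb the term $4\gamma$ in \eqref{eq:reduce}, the cost of the additional
resets, and the additive constant in \eqref{eq:budget}. For $3\le m<m_0$ the exact
value remains open, and Theorem~\ref{thm:all} gives
$1/(19m)\le c_m^\star\le q_{m-2}$.

\end{document}
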